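\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Higher Moments of cubic $L$-functions]{Higher Moments of cubic Dirichlet $L$-functions and the Weighted Random Matrix Model}
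\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Meisner found that the first moment of cubic Dirichlet $L$-functions over $\F_q[T]$ has a transition at $s=\frac13$, and conjectured that the statistics at this point are those of a weighted unitary ensemble. We prove their conjecture for every symmetric polynomial of degree at most two in each eigenvalue, and show that it is false in degree three. In particular, the large $q$ limit of the second moment at $s=\frac13$ in genus $3g$ is asymptotic to $\frac{9}{64}g^4$. The proof rests on an exact identity, for fixed $q$ and arbitrary shifts, between a completed second moment and the weighted matrix integral. For large fixed $q$ and every $k\not\equiv3\bmod 6$, we also determine the growth rate of the shifted $k$-th moment to the left of the critical line. The fourth and fifth moments have new transitions, at $\frac{5}{12}$ and $\frac{7}{15}$.
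\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and Main Result}

Let $q\equiv1\bmod 6$ be a prime power. Write $\cM_n$ for the set of monic polynomials of degree $n$ in $\F_q[T]$, and $\cH(n)$ for the square-free ones. For monic $F$, let $\chi_F=\left(\frac{\cdot}{F}\right)_3$ be the cubic residue symbol. We study the family
$$\fH(3g)=\{\chi_F:F\in\cH(3g+1)\},\qquad g\ge1,$$
and denote the average over it by $\langle\,\cdot\,\rangle_g$. By the Riemann Hypothesis for curves, each $\chi\in\fH(3g)$ has a Frobenius class $\Theta_\chi$ in $U(3g)$, with
$$L(s,\chi)=\det(1-q^{\frac12-s}\Theta_\chi).$$

For quadratic characters, all moments at the central point are known when $q$ is large \cite{BDPW,MPPR}. For cubic characters, asymptotic formulas have mostly concerned the first two moments at the central point. See \cite{DFL,GR,Hong} over function fields and \cite{FHL,DDDS,DIPP} over number fields.

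To the left of the critical line, each $L(s,\chi)$ is exponentially large in $g$. David and Meisner \cite{DM} showed that $\langle L(s,\chi)\rangle_g$ nevertheless converges for $\frac13<s<1$, and that it grows linearly in $g$ at $s=\frac13$. Hamdar \cite{Ham} found the same transition over $\Q(\sqrt{-3})$. To explain it, David and Meisner considered the weighted integral
$$\cI_N(f)=\int_{U(N)}f(U)\,\overline{\det(1-\wedge^3U)}\,dU.$$
For the family $\fH(3g)$, they conjectured that class functions $f$ satisfy
\begin{equation}\label{conj}
\lim_{q\to\infty}\big\langle f(q^{\frac16}\Theta_\chi)\big\rangle_g=(1+o(1))\,\cI_{3g}(f)\qquad(g\to\infty).
\end{equation}
They proved this for $f(U)=\det(1-U)$, which corresponds to $L(\frac13,\chi)$. Meisner \cite{Mei} had earlier treated polynomials of total degree less than $3N/4$, for a closely related family.

We take $f$ to be a symmetric polynomial in the eigenvalues, so that $f(q^{1/6}\Theta_\chi)$ is defined. The polynomials of degree at most $k$ in each eigenvalue are spanned by the products $\prod_{i\le k}\det(1-y_iU)$, so they correspond to shifted $k$-th moments. Our main result finds the largest $k$ for which they all obey \eqref{conj}.

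\begin{thm}\label{MainThm}
Let $g\geq1$, and let $q$ run over the prime powers congruent to $1$ modulo $6$.
\begin{enumerate}
\item If $f$ is a symmetric polynomial of degree at most two in each eigenvalue, then
$$\lim_{q\to\infty}\big\langle f(q^{\frac16}\Theta_\chi)\big\rangle_g=\cI_{3g}(f).$$
In particular,
$$\lim_{q\to\infty}\big\langle L(\tfrac13,\chi)^2\big\rangle_g=\cI_{3g}\big(\det(1-U)^2\big)=\frac{9}{64}g^4+O(g^3).$$
\item The conjecture \eqref{conj} is false in degree three. For $f(U)=\det(U)^3$ and $g$ even, the average is $0$ for every $q$, while $\cI_{3g}(f)\ge1$. It is also false for the sixth moment, since $|\langle L(\frac13,\chi)^6\rangle_g|\sim q^{3g}$ as $q\to\infty$.
\end{enumerate}
\end{thm}

The substance of the theorem is part (1). Part (2) follows quickly from classical facts about Gauss sums and invariants.

\subsection{The Weighted Random Matrix Model for Fixed $q$}

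Behind Theorem \ref{MainThm} is an identity that involves no limit. There is a canonical extension $L^\sharp(s_1,s_2;F)$ of the product $L(s_1,\chi_F)L(s_2,\chi_F)$ from square-free $F$ to all monic $F$. It is due to Sawin \cite{Saw}, and inserts a polynomial correction at each repeated prime of $F$; see \eqref{correction}. For this completed family, the weighted model is exact up to two zeta factors.

\begin{thm}\label{ExactThm}
Let $q\equiv1\bmod 12$ and $s_1,s_2\in\C$. As power series in $u$,
$$\sum_{g\ge0}\frac{u^g}{q^{3g+1}}\sum_{F\in\cM_{3g+1}}L^\sharp(s_1,s_2;F)
=\frac{\displaystyle\sum_{g\ge0}u^g\,\cI_{3g}\Big(\det(1-q^{\frac13-s_1}U)\det(1-q^{\frac13-s_2}U)\Big)}{(1-q^{1-3s_1-3s_2}u^2)(1-q^{3-6s_1-6s_2}u^3)}.$$
\end{thm}

Thus, for every such $q$, the completed second moment at $s=\frac13$ is asymptotic to $(1-q^{-1})^{-2}\frac{9}{64}g^4$. The exponent $4$ is the dimension of the space of binary cubic forms, whose covariants the matrix integral counts.

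The left-hand side is part of a triple Dirichlet series that was continued over number fields by Brubaker \cite{Bru}; see also \cite{BFH}. Sawin and Whitehead \cite{SW} showed that over $\F_q(T)$ such series are rational and determined by their functional equations. What is new here is the identification with the matrix integral. The corresponding series for one $L$-function was computed by Chinta and Mohler \cite{CM}.

\subsection{Higher Moments}

The failure of \eqref{conj} reflects the fact that higher moments have their transitions elsewhere. Let $\|j\|$ be the distance from $j$ to the nearest multiple of $6$, and put
$$M_g(s_1,\dots,s_k)=\Big\langle\prod_{i=1}^kL(s_i,\chi)\Big\rangle_g,\qquad
\Phi_k(\sigma)=\max_{0\le j\le k}\Big(j\big(\tfrac12-\sigma\big)-\frac{\|j\|}{6}\Big).$$
For a tuple $m$ of integers, $|m|$ denotes the sum of its entries.

\begin{thm}\label{HigherThm}
Fix $k\ge1$ and $q\equiv1\bmod6$ with $q\ge2^{8k}$.
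\begin{enumerate}
\item Let $\sigma\le\frac12$. If $k\equiv3\bmod6$, assume also that $\sigma\ge\frac38$. Then
$$q^{3g\Phi_k(\sigma)}\ll\max_{\Re s_1=\dots=\Re s_k=\sigma}|M_g(s_1,\dots,s_k)|\ll_\epsilon q^{3g(\Phi_k(\sigma)+\epsilon)}.$$
The upper bound holds for all $g$, and the lower bound for even $g$.
\item For $k=1,\dots,5$, let $\sigma_k=\frac13,\frac13,\frac38,\frac5{12},\frac7{15}$ respectively. If $\sigma>\sigma_k$, there is $c>0$ such that for $\Re s_i\ge\sigma$,
$$M_g(s_1,\dots,s_k)=\prod_P\bigg(1+\frac{|P|}{|P|+1}\sum_{\substack{0\ne m\in\Z_{\ge0}^k\\ |m|\equiv0\bmod 3}}\frac1{|P|^{m_1s_1+\dots+m_ks_k}}\bigg)+O(q^{-cg}).$$
\end{enumerate}
\end{thm}

By part (1), the abscissas $\frac13,\frac13,\frac5{12},\frac7{15}$ are sharp for $k=1,2,4,5$. For $k\ge6$ the transition is on the critical line itself.

\begin{rem}
Some questions remain open. We place the transition of the third moment only in the interval $[\frac13,\frac38]$. We do not decide \eqref{conj} for the particular functions $\det(1-U)^k$ with $k=3,4,5$. For fixed $q$, we obtain the second moment at $s=\frac13$ only for the completed family.
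\end{rem}

The proofs have two ingredients. For Theorem \ref{ExactThm}, the functional equation of the Dirichlet series of cubic Gauss sums gives a recurrence involving two unknown residues. The symmetry $s_1\leftrightarrow s_2$ determines one of them up to a diagonal factor, and a local-to-global duality then determines the other. This use of residues is modeled on Whitehead's work on affine series \cite{Whi}.

To remove the completion, and to treat higher moments, we bound the homology of braid groups with coefficients in exterior powers of the Burau representation. We use the description of this homology by quantum shuffle algebras, due to Ellenberg, Tran and Westerland \cite{ETW}. It has been applied to character sums in \cite{ES,Hoa,Ma}. We degenerate the shuffle algebra by means of Lyndon words, in the manner of the Poincar\'e--Birkhoff--Witt theorems of Kharchenko \cite{Kha} and Ufer \cite{Ufe}.

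\subsection{Structure of the paper}

Section \ref{background} collects what we need about Gauss sums and Sawin's coefficients. We evaluate the completed sum in Section \ref{completed} and estimate the square-free sum in Section \ref{squarefree}. Section \ref{proofs} computes the matrix integral and proves the three theorems.

\section{Background on $L$-functions}\label{background}

\subsection{Cubic Characters and Gauss Sums}

Polynomials $F,f,h,H$ are monic, and $P$ is prime. Let $\chi_3$ be the cubic character of $\F_q^*$ that defines the residue symbol, and let $\xi$ be the quadratic character. Cubic reciprocity says that $\chi_F(f)=\chi_f(F)$. We write
$$a_m(\chi)=\sum_{f\in\cM_m}\chi(f),\qquad \cL(y,\chi)=\sum_{m\geq0}a_m(\chi)y^m.$$

Let $\psi$ be a character of $\F_q^*$ of order $r>1$, with Gauss sum $\tau_\psi$. Let $e_q$ be the usual exponential on $\F_q((1/T))$, and set
$$G_\psi(V,F)=\sum_{b\bmod F}\Big(\frac bF\Big)_\psi e_q\Big(\frac{bV}F\Big).$$
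We drop the subscript when $\psi=\chi_3$. The sum $G_\psi(1,F)$ vanishes unless $F$ is square-free, and we have (see \cite{Hof}, \cite[Section 2]{Saw} and \cite[Sections 1 and 2]{SW})
\begin{align}
G_\psi(1,F)&=\pm\tau_\psi^{n}\Big(\frac{F'}F\Big)_{\xi\psi}\qquad(F\in\cH(n)),\label{disc}\\
\sum_FG_\psi(1,F)u^{\deg F}&=\frac{(1+q\tau_\psi u)(1-q^ru^r)}{1-q^{r+1}u^r}.\label{kubota}
\end{align}
The sign in \eqref{disc} depends only on $n$ and $q$, and is $+$ if $q\equiv1\bmod4$.

For $F\in\cH(n)$, the functional equation of $\cL(y,\chi_F)$ reads
\begin{align}
a_{n-1-d}(\chi_F)&=\tau^{-1}q^{-d}G(1,F)\,a_d(\overline\chi_F)&&(n\equiv1\bmod3),\label{FEodd}\\
(1-qy)\cL(y,\chi_F)&=G(1,F)\,y^n(1-y^{-1})\,\cL\big(\tfrac1{qy},\overline\chi_F\big)&&(n\equiv0\bmod3).\label{FEeven}
\end{align}

\begin{lem}\label{RootLem}
Let $\omega(\chi)=\det(-\Theta_\chi)$. Then $\omega^6$ is constant on $\fH(3g)$, and $\langle\omega^3\rangle_g=0$. If $q$ is fixed, $g$ is even and $j\not\equiv3\bmod6$, then $|\langle\omega^j\rangle_g|\asymp q^{-g\|j\|/2}$.
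\end{lem}

\begin{proof}
By \eqref{disc} and \eqref{FEodd}, $\omega(\chi_F)$ equals $(F'/F)_{\xi\chi_3}$ times a constant of modulus one. Hence $\omega^6$ is constant. By Pellet's formula, $\omega^3$ is proportional to $\mu(F)$, which has mean zero. The last claim reduces to $j=1,2$. These cases follow from \eqref{disc} and \eqref{kubota} with $\psi=\chi_3$ and $\psi=\xi\chi_3^2$, because $3g+1\equiv1\bmod6$.
\end{proof}

\subsection{The Completed Family}

We use \cite[Theorem 1.1]{Saw}, which is restated in \cite[Section 1.2]{SW}. It provides a unique function $a(F,f_1,f_2)$ with the following properties. Here $m=(m_1,m_2)$ and
$$C(n;m)=\sum_{F\in\cM_n}\sum_{f_1\in\cM_{m_1}}\sum_{f_2\in\cM_{m_2}}a(F,f_1,f_2).$$
\begin{itemize}
\item[(A1)] If $v_P$ and $m_P=(m_{P,1},m_{P,2})$ are the valuations of $F$ and $(f_1,f_2)$ at $P$, then
$$a(F,f_1,f_2)=\prod_Pa(P^{v_P},P^{m_{P,1}},P^{m_{P,2}})\,\chi_{F/P^{v_P}}(P)^{|m_P|}.$$
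\item[(A2)] For each $(n;m)$ there are finitely many integers $c_j$ and Weil numbers $\alpha_j$ such that
$$a(P^n,P^{m_1},P^{m_2})=\sum_jc_j\alpha_j^{\deg P},\qquad C(n;m)=\sum_jc_j\frac{q^{n+|m|}}{\overline{\alpha_j}}.$$
Replacing $\F_q$ by $\F_{q^e}$ replaces each $\alpha_j$ by $\alpha_j^e$.
\item[(A3)] If $n+|m|\le1$, then $a(P^n,P^{m_1},P^{m_2})=1$. Otherwise $|\alpha_j|\le q^{(n+|m|-2)/2}$.
\end{itemize}
By uniqueness, $a$ is symmetric in $f_1$ and $f_2$. We define
$$\cL^\sharp(y_1,y_2;F)=\sum_{f_1,f_2}a(F,f_1,f_2)y_1^{\deg f_1}y_2^{\deg f_2}$$
and $L^\sharp(s_1,s_2;F)=\cL^\sharp(q^{-s_1},q^{-s_2};F)$. Throughout, coefficients with a negative index are zero.

\begin{lem}\label{ScaleLem}
If $3\nmid n|m|$, then $C(n;m)=0$ and $a(P^n,P^{m_1},P^{m_2})=0$.
\end{lem}

\begin{proof}
We use induction on $n+|m|$. The substitution $T\mapsto cT$, followed by rescaling to monic polynomials, multiplies $\chi_F(f)$ by $\overline\chi_3(c)^{\deg F\deg f}$. By (A1) and the induction hypothesis, it multiplies each term of $C(n;m)$ by $\overline\chi_3(c)^{n|m|}$, except possibly the $q$ terms supported on a single linear prime. The other terms therefore cancel, and $C(n;m)=q\sum_jc_j\alpha_j$.

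This holds over every extension of $\F_q$. By (A2) and (A3), the Weil numbers on the left have modulus at least $q^{(n+|m|+2)/2}$, and those on the right have modulus at most $q^{(n+|m|)/2}$. So both sides vanish over every extension.
\end{proof}

\subsection{Functional Equations}

In this subsection and in Section \ref{completed}, we assume $q\equiv1\bmod12$. Sawin's theorem provides a second function $b(F,h,f)$, which we normalize by a factor $\tau^{\deg F}$ so that it equals $G(hf^2,F)$ when $Fhf$ is square-free. Let $B(n;d,m)$ be its sum over $\cM_n\times\cM_d\times\cM_m$.

\begin{prop}[Sawin--Whitehead]\label{SWProp}
The following statements hold.
\begin{enumerate}
\item If $3\nmid n$, then $C(n;m_1,m_2)$ and $B(n;m_1,m_2)$ vanish unless $m_1,m_2\le n-1$. If $n\equiv1\bmod3$, then
$$C(n;n-1-d,m)=\tau^{-1}q^{-d}B(n;d,m).$$
\item If $3\mid n$, then $Z_n(y_1,y_2)=(1-qy_1)(1-qy_2)\sum_mC(n;m)y_1^{m_1}y_2^{m_2}$ is a polynomial of degree at most $n$ in each variable, and
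$$\sum_{d,m}B(n;d,m)v^dw^m=\frac{(qv)^nZ_n\big(\frac1{qv},w\big)}{(1-qv)(1-qw)}.$$
\item Fix $d,m\geq0$ with $R=d+2m\equiv0\bmod3$, and let $\gamma(n)=q^{-n}B(n;d,m)$. For $n\equiv1\bmod3$,
$$\gamma(n)-q\gamma(n-3)=(1-q)\gamma(R-1-n)+\tau\big(\gamma(R+1-n)-\gamma(R-2-n)\big).$$
\item If $3\mid N$, then $C(N+1;N,N)$ equals $q^{1+5N/3}$ if $6\mid N$, and $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Fix two of the three polynomials and sum over the third. Sections 3 and 4 of \cite{SW} show that the resulting series has the same denominator and functional equation as it has when the fixed polynomials are square-free and coprime. In the last two variables, these are the functional equations of Dirichlet $L$-functions. Thus \eqref{FEodd} and \eqref{FEeven} give (1) and (2), after summing over the fixed polynomials.

For $hf$ square-free, the series of $b$ in the first variable is
$$(1-q^3u^3)^{-1}\sum_FG(hf^2,F)u^{\deg F}.$$
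Its functional equation is due to Hoffstein \cite{Hof}; see also \cite[Section 3]{DFL}. Put $\Psi_i(X)=\sum_{n\equiv i\bmod 3}\gamma(n)X^n$. For $3\mid R$, it says that each $(1-qX^3)\Psi_i(X)$ is a polynomial and that
$$(1-qX^3)\Psi_1(X)=X^R\big((1-q)X^{-1}\Psi_1(X^{-1})+\tau(X-X^{-2})\Psi_0(X^{-1})\big).$$
Expanding at $X=\infty$ gives (3).

For (4), apply the functional equation in both $f_1$ and $f_2$. This expresses $C(N+1;N,N)$ as $\tau^{2N}$ times the sum over $\cM_{N+1}$ of Sawin's extension of $(F'/F)_{\chi_3^2}$. With $\psi=\xi\chi_3^2$, that extension is
$$\tau_\psi^{-\deg F}\sum_{h^6\mid F}|h|^5G_\psi(1,F/h^6)$$
by \cite[Section 2]{SW}. By \eqref{kubota}, we obtain $(\tau^2/\tau_\psi)^Nq^{1+7N/6}$ if $6\mid N$, and $0$ otherwise. The Hasse--Davenport relation $\overline\tau\,\tau_\psi=\chi_3(4)\tau\,\tau_\xi$ gives $(\tau^2/\tau_\psi)^6=q^3$.
\end{proof}

Define
$$Q_{P,v}(y_1,y_2)=\sum_ma(P^v,P^{m_1},P^{m_2})y_1^{m_1}y_2^{m_2}\times\begin{cases}(1-y_1)(1-y_2)&3\mid v,\\1&3\nmid v.\end{cases}$$
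By (A2) and Proposition \ref{SWProp}, this is a polynomial. Its degree in each variable is at most $v$ if $3\mid v$, and at most $v-1$ otherwise. In particular, $Q_{P,0}=Q_{P,1}=1$. Let $\chi_F^*$ be the primitive character inducing $\chi_F$. Then (A1) gives
\begin{equation}\label{correction}
\cL^\sharp(y_1,y_2;F)=\cL(y_1,\chi_F^*)\cL(y_2,\chi_F^*)\prod_{P^v\|F,\ v\ge2}Q_{P,v}\big(\epsilon_Py_1^{\deg P},\epsilon_Py_2^{\deg P}\big),
\end{equation}
where $\epsilon_P=\chi_{F/P^v}(P)$.

\section{The Completed Sum}\label{completed}

\subsection{Evaluation of the Completed Sum}

For $3\mid N$, put
$$A_N(m_1,m_2)=q^{-(N+1)-|m|/3}\,C(N+1;m_1,m_2).$$
This is symmetric in $m_1,m_2$, and it vanishes unless $0\le m_1,m_2\le N$ and $3$ divides $|m|$. We assume the latter from now on, and write
\begin{equation}\label{nud}
\nu=2m_2-m_1,\qquad d=N-m_1,
\end{equation}
so that $3\mid\nu$. In this section we prove a recurrence that determines every $A_N$.

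\begin{prop}\label{CompProp}
For all integers $m_1\ge m_2$,
\begin{multline*}
A_N(m_1,m_2)-A_{N-3}(m_1-3,m_2)\\=[x^\nu v^d]\ \frac1{(1-v)(1-x^3v)(1-x^6)(1-x^3v^3/q)(1-x^6v^3/q)}.
\end{multline*}
\end{prop}

Both sides vanish if $m_2<0$ or $d<0$, so we suppose that $m_2,d\ge0$.

\subsection{Applying the Functional Equations}

Let $\cZ(x;y_1,y_2)=\sum_{3\mid n}Z_n(y_1,y_2)x^n$.

\begin{lem}\label{RecLem}
Let $N,m_2,d\ge0$, with $m_1$ of either sign. If $d\ge\nu$ or $m_2\ge\nu$, then
$$A_N(m_1,m_2)-A_{N-3}(m_1-3,m_2)=[x^\nu v^dw^{m_2}]\ \frac{(1-qx^3)\,\cZ\big(q^{-2/3}xv;\frac1v,\frac wq\big)}{(1-v)(1-w)}.$$
\end{lem}

\begin{proof}
Apply Proposition \ref{SWProp}(3) with $n=N+1$ and $R=d+2m_2$, so that $R+1-n=\nu$. By part (1) of that proposition, $\gamma(\nu-2)=0$ and
$$\gamma(n)-q\gamma(n-3)=\tau q^{d+|m|/3}\big(A_N(m_1,m_2)-A_{N-3}(m_1-3,m_2)\big).$$
Since $|m|/3=m_2-\nu/3$, the required difference is $q^{-d-m_2+\nu/3}(\gamma(\nu)-\gamma(\nu-3))$. Part (2) identifies this with the stated coefficient.
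\end{proof}

The coefficient of $x^\nu$ in the numerator is a polynomial of degree at most $\nu$ in each of $v$ and $w$. When $d\ge\nu$, we may therefore discard $(1-v)^{-1}$ and set $v=1$. When $m_2\ge\nu$, we may do the same with $w$. So we need $\cZ(x;1,w)$ and $\cZ(x;y,1/q)$.

\subsection{Computing the Residues}

\begin{lem}\label{Res1}
There is a power series $D_0$ such that
$$\cZ(x;1,w)=\frac{D_0(x^3w^3)}{(1-q^3x^3)(1-q^4x^3w^2)(1-q^7x^6w^3)}.$$
\end{lem}

\begin{proof}
Let $K(x,w)=(1-qx^3)\cZ(q^{-2/3}x;1,w/q)$. For fixed $m$ and large $N$, the right-hand side in Lemma \ref{RecLem} is $[x^\nu w^{m_2}]\,K(x,w)/(1-w)$. By induction on $m_1$, the value $A_N(m)$ is independent of $N$ once $N$ is large. Let $\cA(y_1,y_2)$ be the generating series of these stable values. It is symmetric.

Put $x=1/y_1$ and $w=y_1^2y_2$, so that $x^\nu w^{m_2}=y_1^{m_1}y_2^{m_2}$. The recurrence becomes
$$(1-y_1^3)(1-y_1^2y_2)\,\cA(y_1,y_2)=K(x,w).$$
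Every monomial of $K$ has $m_2\le\nu$, which means $m_1\le m_2$. The same is then true of
$$(1-y_1^3)(1-y_1^2y_2)(1-y_1y_2^2)(1-y_2^3)\,\cA(y_1,y_2).$$
This series is symmetric, so it is a power series in $y_1^3y_2^3=x^3w^3$. It also equals $(1-x^3w^2)(1-x^6w^3)K(x,w)$. Rescaling $x$ and $w$ gives the lemma.
\end{proof}

\begin{lem}\label{Res2}
There is a power series $D_1$ such that
$$\cZ(x;y,1/q)=\frac{D_1(x^3y^3)}{(1-qx^3)(1-q^2x^3y^2)(1-q^3x^6y^3)}.$$
\end{lem}

\begin{proof}
If $F$ is not a cube, then \eqref{correction} is a polynomial, and so contributes nothing to $Z_n(y,1/q)$. If $F$ is a cube, then $\cL(y,\chi_F^*)=(1-qy)^{-1}$ and every $\epsilon_P$ is $1$. Hence
\begin{equation}\label{euler}
\cZ(x;y,1/q)=\prod_P\sum_{3\mid v}Q_{P,v}\big(y^{\deg P},|P|^{-1}\big)x^{v\deg P}.
\end{equation}

As the ground field runs over the extensions $\F_{q^e}$, each coefficient of $\cZ$ is a function of the form $e\mapsto\sum_jc_j\beta_j^e$. The substitution $\beta_j\mapsto1/\overline{\beta_j}$ is an automorphism of the ring of such functions, and we denote it by $\vee$. It sends $q$ to $q^{-1}$. By (A2),
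$$\sum_{3\mid v}Q_{P,v}(y_1,y_2)x^v=\cZ^\vee\big(|P|x;|P|y_1,|P|y_2\big),$$
where the coefficients of $\cZ^\vee$ are evaluated at $e=\deg P$.

Lemma \ref{Res1} holds over every $\F_{q^e}$, so we may apply $\vee$ to it. Using the symmetry of $\cZ$, we find that the factor of \eqref{euler} at a prime of degree $e$ is a power series in $(xy)^3$ divided by
$$(1-x^{3e})(1-|P|x^{3e}y^{2e})(1-|P|^2x^{6e}y^{3e}).$$
Now use $\prod_P(1-u^{\deg P})=1-qu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CompProp}]
The condition $m_1\ge m_2$ is equivalent to $m_2\ge\nu$. By Lemmas \ref{RecLem} and \ref{Res2}, the left-hand side of the proposition is
$$[x^\nu v^d]\ \frac{D(x^3)}{(1-v)(1-x^3v)(1-x^3v^3/q)(1-x^6v^3/q)}$$
for some power series $D$. Take $m_1=m_2=N$, so that $\nu=N$ and $d=0$. Since $A_{N-3}(N-3,N)=0$, we get $[x^N]D(x^3)=A_N(N,N)$. By Proposition \ref{SWProp}(4), $D(x^3)=(1-x^6)^{-1}$.
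\end{proof}

\section{The Square-free Sum}\label{squarefree}

\subsection{Estimates for the Square-free Sum}

For $n\equiv1\bmod3$ and $m\in\Z_{\ge0}^k$, let
$$S(n;m)=\sum_{F\in\cH(n)}\prod_{i=1}^ka_{m_i}(\chi_F).$$
We prove two estimates, the first for fixed $q$ and the second for fixed $n$.

\begin{prop}\label{BoundProp}
Let $k,q,\sigma$ be as in Theorem \ref{HigherThm}(1). Then
$$\sum_m|S(n;m)|\,q^{-\sigma|m|}\ll_\epsilon q^{n(1+\Phi_k(\sigma)+\epsilon)}.$$
\end{prop}

\begin{prop}\label{SieveProp}
If $k=2$ and $q\equiv1\bmod12$, then
$$S(n;m)=C(n;m)+O_n\big(q^{n+|m|/3-1/6}\big).$$
\end{prop}

\subsection{Homology of Braid Groups}

Let $z$ be a primitive cube root of unity. Let $U_n$ be the unreduced Burau representation of the braid group $B_n$, with basis $u_1,\dots,u_n$. The $i$-th generator acts by
$$u_i\mapsto(1-z)u_i+u_{i+1},\qquad u_{i+1}\mapsto zu_i,$$
and fixes the other basis vectors. For a tuple $m$, write $\wedge^mU_n=\bigotimes_{i=1}^k\wedge^{m_i}U_n$.

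Take as an alphabet the subsets of $\{1,\dots,k\}$. Order it totally in such a way that $J'\supsetneq J$ implies $J'<J$, and order words lexicographically. A \emph{Lyndon word} is a nonempty word that is smaller than each of its proper rotations. For a Lyndon word $\ell$, let $n_\ell$ be its length, and let $w_\ell$ be the sum of the cardinalities of its letters. Let $r_\ell$ be the order of
$$\theta_\ell=(-1)^{n_\ell+w_\ell}z^{n_\ell w_\ell}.$$

\begin{lem}\label{LyndonLem}
Put $X_\ell=X^{n_\ell}Y^{w_\ell}$. Coefficient by coefficient,
$$\sum_{n,j,m}\dim H_{n-j}(B_n,\wedge^mU_n)\,t^jX^nY^{|m|}\le\prod_\ell(1+tX_\ell)\prod_{\ell:\,r_\ell>1}\frac{1+tX_\ell^{r_\ell}}{1-t^2X_\ell^{r_\ell}}.$$
\end{lem}

\begin{proof}
Identify $\bigoplus_a\wedge^aU_n$ with $(\C^2)^{\otimes n}$ by recording which $u_i$ occur in a wedge product. The $i$-th generator then acts on the factors $i$ and $i+1$, by the transpose of
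$$00\mapsto00,\qquad10\mapsto(1-z)\,10+z\,01,\qquad01\mapsto10,\qquad11\mapsto-z\,11.$$
The space $W=(\C^2)^{\otimes k}$ has our alphabet as a basis. Give it the braiding $R$ that is the $k$-th tensor power of the displayed map, multiplied by $-1$. Then
\begin{equation}\label{triangular}
R(I\otimes J)\in c(I,J)\,J\otimes I+\sum_{J'<J}J'\otimes W,\qquad c(I,J)=-(-1)^{|I\cap J|}z^{|I|}.
\end{equation}

Let $\mathfrak A=\bigoplus_nW^{\otimes n}$ be the quantum shuffle algebra. The product of words $u$ and $v$ is $u*v=\sum_\pi R_\pi(uv)$, where $\pi$ runs over the shuffles and $R_\pi$ is the positive braid lifting $\pi$. By \cite[Theorem 1.3]{ETW},
$$\dim H_{n-j}(B_n,\wedge^mU_n)=\dim\Tor_j^{\mathfrak A}(\C,\C)_{n,m}.$$
(Other conventions for the dual braiding invert $z$, exchange $|I|$ and $|J|$, or reverse the order on letters. None of this affects the argument.)

We claim that $R_\pi$ sends a word to a multiple of the permuted word plus smaller words, and that the multiple is the product of $c(I,J)$ over the pairs of letters that cross. Indeed, factor $R_\pi$ so that it first brings the appropriate letter to the front and then acts on the remaining positions. By \eqref{triangular}, all error terms in the first step have a smaller first letter. The claim follows by induction on the length.

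Every word is uniquely a nonincreasing product of Lyndon words. Suppose that $\ell$ occurs $a_\ell$ times in $u$ and $b_\ell$ times in $v$, and let $u\circ v$ be the word in which it occurs $a_\ell+b_\ell$ times. By Radford's theorem \cite[Theorem 6.1]{Reu}, $u\circ v$ is the largest shuffle of $u$ and $v$, and it arises from exactly $\prod_\ell\binom{a_\ell+b_\ell}{a_\ell}$ shuffles. These must be the shuffles that sort the Lyndon factors as blocks. Crossing two copies of $\ell$ contributes $\prod c(I,J)=\theta_\ell$, where $I$ and $J$ run over the letters of $\ell$. Therefore
$$u*v=\kappa(u,v)\prod_\ell\binom{a_\ell+b_\ell}{a_\ell}_{\theta_\ell}\ u\circ v+\text{smaller words},$$
with Gaussian binomial coefficients. The scalar $\kappa(u,v)$ is nonzero and bimultiplicative for $\circ$.

Among words of a given length, $u\circ v$ is strictly increasing in each argument, since it is the largest shuffle. So we may filter the bar complex of $\mathfrak A$ by assigning $u_1\circ\dots\circ u_j$ to $[u_1|\cdots|u_j]$. This filtration is finite in each degree. In the associated graded complex, rescaling the basis by the factors $\prod_{a<b}\kappa(u_a,u_b)$ removes $\kappa$. What remains is the bar complex of $\bigotimes_\ell\Gamma_\ell$, where $\Gamma_\ell$ has basis $x^{(a)}$ and product
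$$x^{(a)}x^{(b)}=\binom{a+b}a_{\theta_\ell}x^{(a+b)}.$$

If $r_\ell=1$, then $\Gamma_\ell=\C[x]$. If $r=r_\ell>1$, then $\Gamma_\ell=\C[x]/(x^r)\otimes\C[x^{(r)}]$, by the $q$-Lucas theorem. The Poincar\'e series of $\Tor$ over these algebras are the factors in the statement. Passing to the associated graded complex can only increase homology, so the lemma follows.
\end{proof}

\begin{lem}\label{PoleLem}
Let $\sigma\le\frac12$, with $\sigma\ge\frac38$ if $k\equiv3\bmod6$. Put $\delta=1-2\sigma$ and $h=1+2\Phi_k(\sigma)$. If $r_\ell>1$, then
$$hn_\ell-\delta w_\ell\ge2/r_\ell.$$
\end{lem}

\begin{proof}
We drop the subscript $\ell$. By definition,
\begin{equation}\label{hdef}
h\ge j\delta+1-\|j\|/3\qquad(0\le j\le k).
\end{equation}
If $n=1$, then $r=2,3,6$ according as $\|w\|=0,1,2$, and $r=1$ if $\|w\|=3$. So \eqref{hdef} with $j=w$ is the claim.

Let $n\ge2$, and write $k=6a+b$ with $0\le b\le5$. If $w\le6an$, then $j=6a$ gives $hn-\delta w\ge n$. Otherwise $w=kn-d$ with $1\le d<bn$, because the letters of $\ell$ are not all equal. Combining $j=6a$ and $j=k$ with weights $d/b$ and $n-d/b$ gives
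$$hn-\delta w\ge n-\Big(n-\frac db\Big)\frac{\|b\|}3.$$
This is at least $1$ for $b=1,2,5$, and it equals $(2n+d)/6$ for $b=4$. For $b=3$ we instead use $j=6a$ and $\delta\le\frac14$, which give $hn-\delta w\ge(n+d)/4$. The last two bounds are at least $1$ unless $(n,d)=(2,1)$. In that case $w\equiv\pm1\bmod6$, so $r=6$ and both bounds exceed $\frac13$.
\end{proof}

\begin{cor}\label{VanCor}
If $k=2$, then $H_i(B_n,\wedge^mU_n)=0$ for $i<(|m|-4)/3$.
\end{cor}

\begin{proof}
We bound $j-n+w/3$ for a monomial $t^jX^nY^w$ of the product in Lemma \ref{LyndonLem}. Lemma \ref{PoleLem} with $\sigma=\frac13$ has $h=1$ and $\delta=\frac13$. It shows that $t^2X_\ell^{r_\ell}$ and $tX_\ell^{r_\ell}$ contribute at most $0$. So does $tX_\ell$ when $n_\ell\ge2$, since then $w_\ell\le2n_\ell-1$. The four remaining terms $tX_\ell$ each occur at most once, and contribute $0,\frac13,\frac13,\frac23$.
\end{proof}

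\subsection{Bounding the Character Sums}\label{sheaves}

We allow a twist, which is needed for Proposition \ref{SieveProp}. Fix a polynomial $H$ with $3\nmid n+\deg H$, and let $\rho$ be the degree of the conductor of $\chi_H^*$. Let $\mathcal X$ be the variety of square-free $F$ of degree $n$ prime to $H$.

The first compactly supported cohomology of the Kummer sheaf of $\chi_{FH}^*$ forms a lisse sheaf $\cV$ on $\mathcal X$. It has rank $n+\rho-1$, it is pure of weight one, and
$$\det(1-y\,\mathrm{Frob}\mid\cV_F)=\cL(y,\chi_{FH}^*).$$
Let $\eta$ be a product of powers of the characters $\chi_P$ with $P\mid H$. We also view $\eta$ as a rank one sheaf on $\mathcal X$. The trace formula and Deligne's theorem \cite{Del} give
\begin{equation}\label{deligne}
\Big|\sum_{F\in\mathcal X(\F_q)}\eta(F)\prod_ia_{m_i}(\chi_{FH}^*)\Big|\le\sum_i\dim H^i_c(\mathcal X_{\overline\F_q},\eta\otimes\wedge^m\cV)\,q^{(i+|m|)/2}.
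\end{equation}

These dimensions may be computed over $\C$, by the usual specialization argument. Use $3$-adic coefficients, and let the roots of $H$ vary in their configuration space over $\Z[z,\frac13]$. After ordering the roots of $F$, the space $\mathcal X$ is the complement of a relative normal crossings divisor in a smooth proper scheme. The sheaves are tame because the generic characteristic is zero. Their cohomology therefore forms lisse sheaves on the base \cite[Section 4.7]{Katz}.

Over $\C$, the fibre $\cV_F$ is the first homology of the plane minus the $n+\rho$ branch points, with coefficients in a rank one local system. Let $\cU_F$ be the homology relative to a base point near infinity. Any free set of generators of the fundamental group gives a basis of $\cU_F$. Since the monodromy at infinity is nontrivial, a large circle splits off a trivial summand, and
\begin{equation}\label{split}
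\cU=\cV\oplus\C.
\end{equation}
When $H=1$, the space $\mathcal X(\C)=\Conf_n(\C)$ is a classifying space for $B_n$, and $\cU$ is $U_n$.

\begin{proof}[Proof of Proposition \ref{BoundProp}]
Take $H=1$. With $h$ and $\delta$ as in Lemma \ref{PoleLem}, put
$$t=\sqrt q,\qquad Y=t^\delta,\qquad X=t^{-h-2\epsilon}.$$
By \eqref{deligne}, \eqref{split} and Poincar\'e duality,
$$\sum_m|S(n;m)|q^{-\sigma|m|}\le t^n\sum_{j,m}\dim H_{n-j}(B_n,\wedge^mU_n)\,t^jY^{|m|}.$$
If the product in Lemma \ref{LyndonLem} converges, then this is $O(t^nX^{-n})$, which is the required bound.

By Lemma \ref{PoleLem}, we have $t^2X_\ell^{r_\ell}\le t^{-2\epsilon}$ whenever $r_\ell>1$. So it suffices to show that $\sum_\ell X_\ell$ converges. We have $h-k\delta\ge\frac14$: take $j=k$ in \eqref{hdef}, or $j=k-3$ if $k\equiv3\bmod6$. Hence
$$X(1+Y)^k\le2^kt^{-\frac14-2\epsilon}<1,$$
and $\sum_\ell X_\ell\le\sum_nX^n(1+Y)^{kn}$ is finite.
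\end{proof}

\begin{lem}\label{TwistLem}
Let $k=2$. Then $H^i_c(\mathcal X_{\overline\F_q},\eta\otimes\wedge^m\cV)=0$ for $i>2n-(|m|-2-2\rho)/3$. Consequently, the left-hand side of \eqref{deligne} is $O_{n,\deg H}\big(q^{n+(|m|+1+\rho)/3}\big)$.
\end{lem}

\begin{proof}
We work over $\C$. By \eqref{split}, $\wedge^m\cV$ is a direct summand of $\wedge^{m+(1,1)}\cU$, so it is enough to treat the latter.

Draw disjoint parallel rays from the roots of $H$ to infinity; compare \cite{Hoa}. Their complement is homeomorphic to $\C$. Stratify $\mathcal X(\C)$ by the number $e$ of roots of $F$ lying on the rays. Each component of a stratum is homeomorphic to $\Conf_{n-e}(\C)\times\mathbb R^e$.

On such a component, $\eta$ is constant and $\cU\cong U_{n-e}\oplus\C^{e+\rho}$. Indeed, the braids are supported in a disc off the rays, and the loops around the other branch points can be chosen to avoid this disc. The local system is therefore a sum of representations $\wedge^{m'}U_{n-e}$ with $|m'|\ge|m|+2-2e-2\rho$.

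The group $H^i_c$ of the component is the sum of the corresponding groups $H_{2n-e-i}(B_{n-e},\wedge^{m'}U_{n-e})$. By Corollary \ref{VanCor}, it vanishes unless
$$2n-e-i\ge(|m|-2-2e-2\rho)/3.$$
Since $e\ge0$, the lemma follows from the long exact sequences of the stratification.
\end{proof}

\subsection{Removing the Completion}

\begin{proof}[Proof of Proposition \ref{SieveProp}]
By \eqref{correction}, the square-free polynomials contribute exactly $S(n;m)$ to $C(n;m)$. Write each remaining polynomial as $FH$, where $H=\prod P^{v_P}\ne1$ has every $v_P\ge2$, and $F$ is square-free and prime to $H$.

Fix $H$, and choose a monomial of exponent $m_P$ from each $Q_{P,v_P}$. By (A3), its coefficient is $O(|P|^{(v_P+|m_P|-2)/2})$. By reciprocity, the sum over $F$ has the form treated in Lemma \ref{TwistLem}. There we take $\eta=\prod\chi_P^{|m_P|}$ and $\rho=\sum_{3\nmid v_P}\deg P$, and we replace $n$ and $m$ by $n-\deg H$ and $m-\sum m_P\deg P$.

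There are $O_n(1)$ choices for the data $(\deg P,v_P,m_P)_{P\mid H}$, and each arises from at most $q^{\sum\deg P}$ polynomials $H$. The total contribution of one choice is therefore
$$\ll q^{n+|m|/3+1/3}\prod_{P\mid H}|P|^{-\beta_P},\qquad
\beta_P=\frac{v_P}2-\frac{|m_P|}6-\begin{cases}0&3\mid v_P,\\ \frac13&3\nmid v_P.\end{cases}$$
It remains to check that $\beta_P\ge\frac12$. We have $|m_P|\le2v_P$ if $3\mid v_P$, and $|m_P|\le2v_P-2$ otherwise. So $\beta_P\ge v_P/6$, which suffices for $v_P\ge3$. If $v_P=2$, then Lemma \ref{ScaleLem} forces $m_P=0$, and $\beta_P=\frac23$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

\subsection{Proof of Theorem \ref{ExactThm}}

We first compute the matrix integral, using standard facts about symmetric functions \cite[Chapter I]{Mac}. The dual Cauchy identity is
$$\prod_{i=1}^k\det(1-y_iU)=\sum_{\lambda_1\le N}(-1)^{|\lambda|}s_\lambda(y)s_{\lambda'}(U).$$
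In plethystic notation, $\det(1-\wedge^3U)=\sum_j(-1)^je_j[e_3](U)$. The involution $s_\lambda\mapsto s_{\lambda'}$ sends $e_j[e_3]$ to $h_j[h_3]$. Orthogonality of characters therefore gives
\begin{equation}\label{integral}
\cI_N\Big(\prod_{i=1}^k\det(1-y_iU)\Big)=\sum_{\lambda_1\le N}\mu_\lambda\,s_\lambda(y_1,\dots,y_k),
\end{equation}
where $\mu_\lambda$ is the multiplicity of $s_\lambda$ in the character of $\Sym(\Sym^3\C^k)$.

Take $k=2$, and let $I_N(m_1,m_2)$ be the coefficient of $y_1^{m_1}y_2^{m_2}$ in \eqref{integral}. Like $A_N$, it is symmetric, and it vanishes unless $0\le m_1,m_2\le N$ and $3$ divides $|m|$.

\begin{lem}\label{RMTLem}
Let $3$ divide $N$ and $|m|$, and let $m_1\ge m_2$. With the notation \eqref{nud},
$$I_N(m_1,m_2)-I_{N-3}(m_1-3,m_2)=[x^\nu v^d]\ \frac1{(1-v)(1-x^3v)(1-x^6)}.$$
\end{lem}

\begin{proof}
We may assume $m_2,d\ge0$. The right-hand side counts the integers $0\le i\le d$ with $\nu-3i\in6\Z_{\ge0}$. If $m_1=m_2=N$, the left-hand side is the dimension of the invariants of degree $2N/3$ of the binary cubic. The invariants are generated by the discriminant, of degree $4$, so the two sides agree. In all other cases $m_2\le N-2$.

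Let $p(a,b)$ be the coefficient of $y_1^ay_2^b$ in
$$\frac1{(1-y_1^3)(1-y_1^2y_2)(1-y_1y_2^2)(1-y_2^3)}.$$
Then $\mu_{(a,b)}=p(a,b)-p(a+1,b-1)$. The sum in \eqref{integral} telescopes, giving
$$I_N(m_1,m_2)=p(m_1,m_2)-p(N+1,|m|-N-1)\qquad(m_1,m_2\le N+1).$$
Put $p_1(a,b)=p(a,b)-p(a-3,b)$. The left-hand side of the lemma is then
$$p_1(m_1,m_2)-p_1(N+1,m_2-d-1).$$
Now $p_1(a,b)$ counts the ways to write $(a,b)=j(2,1)+i(1,2)+c(0,3)$ with $i,j,c\ge0$. For $a\ge b$, this is the number of $i\ge0$ with $2b-a-3i\in6\Z_{\ge0}$. In the two terms above, $2b-a$ equals $\nu$ and $\nu-3(d+1)$ respectively. The lemma follows.
\end{proof}

Define $\widetilde A_N(m)$ by
$$\sum_{g,m}\widetilde A_{3g}(m)u^gy_1^{m_1}y_2^{m_2}=\Big(1-\frac{u^2y_1^3y_2^3}q\Big)\Big(1-\frac{u^3y_1^6y_2^6}q\Big)\sum_{g,m}A_{3g}(m)u^gy_1^{m_1}y_2^{m_2}.$$
The two monomials shift $(\nu,d)$ by $(3,3)$ and $(6,3)$, and they preserve $m_1-m_2$. By Proposition \ref{CompProp}, $\widetilde A_N$ therefore satisfies the recurrence of Lemma \ref{RMTLem}. It is also symmetric, and it vanishes for $N<0$. Induction on $N$ gives $\widetilde A_N=I_N$. Setting $y_i=q^{\frac13-s_i}$ proves the theorem. \qed

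\subsection{Proof of Theorem \ref{MainThm}}

Let $N=3g$ and $n=N+1$. The polynomials in part (1) are spanned by the coefficients of $\det(1-y_1U)\det(1-y_2U)$. So we must show that
\begin{equation}\label{goal}
\lim_{q\to\infty}q^{-n-|m|/3}S(n;m)=I_N(m).
\end{equation}
If $3\nmid|m|$, both sides vanish, the left by the substitution $T\mapsto cT$. Assume that $3$ divides $|m|$. For $q\equiv1\bmod12$, the identity $\widetilde A_N=I_N$ gives $A_N(m)=I_N(m)+O_N(q^{-1})$. Then \eqref{goal} follows from Proposition \ref{SieveProp}.

We now extend this to all $q\equiv1\bmod6$. Take $H=1$ in Section \ref{sheaves}. By Lemma \ref{TwistLem}, the cohomology of $\wedge^m\cV$ vanishes above degree $2n-|m|/3$. Let $E$ be the cohomology in that degree, Tate twisted by $n+|m|/3$. It is a Galois representation of $\Q(z)$ that is unramified outside $3$ and mixed of integral weights at most $0$. Moreover,
$$q^{-n-|m|/3}S(n;m)=\operatorname{tr}(\mathrm{Frob}_q\mid E)+O_n(q^{-1/2}).$$

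A sum of $e$-th powers of numbers of modulus one converges as $e\to\infty$ only if they all equal $1$. Apply the case already proved to the powers of $\mathrm N\mathfrak p$ that are congruent to $1$ modulo $12$. It shows that at each prime $\mathfrak p\nmid6$, exactly $I_N(m)$ eigenvalues on $E$ have modulus one, and that they equal $1$ if $\mathrm N\mathfrak p\equiv1\bmod12$.

By the Chebotarev density theorem, the weight zero part of the semisimplification of $E$ factors through $\mathrm{Gal}(\Q(z,\sqrt{-1})/\Q(z))$. This extension is ramified at $2$ and $E$ is not, so that part is trivial. It has dimension $I_N(m)$, and so it accounts for all eigenvalues of modulus one at every $\mathfrak p\nmid6$. This proves \eqref{goal}.

The covariants of the binary cubic are generated by the form, its Hessian, its discriminant and its cubic covariant. These have highest weights $(3,0)$, $(4,2)$, $(6,6)$ and $(6,3)$. The only relation expresses the square of the last in terms of the others \cite[Chapter 2]{Olv}. Hence \eqref{integral} gives
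$$\cI_N\big(\det(1-U)^2\big)=\sum_{\substack{a,b,c\ge0,\ e\in\{0,1\}\\3a+4b+6c+6e\le N}}(3a+2b+3e+1)=\frac{N^4}{576}+O(N^3).$$
This completes part (1).

For part (2), Lemma \ref{RootLem} gives $\langle\det(\Theta_\chi)^3\rangle_g=0$. Let $g$ be even, and take the coefficient of $(y_1y_2y_3)^N$ in \eqref{integral}. We get $\cI_N(\det(U)^3)=\mu_{(N,N,N)}$, the dimension of the invariants of degree $N$ of the ternary cubic. This is positive, because Aronhold's invariant of degree $6$ is nonzero and $6\mid N$. Finally,
$$L(\tfrac13,\chi)^6=q^N\omega(\chi)^6\big(1+O_g(q^{-1/6})\big),$$
and $\omega^6$ is constant on the family. \qed

\subsection{Proof of Theorem \ref{HigherThm}}

Again let $N=3g$ and $n=N+1$. We have
\begin{equation}\label{expand}
M_g(s_1,\dots,s_k)=\frac1{|\cH(n)|}\sum_mS(n;m)\,q^{-m_1s_1-\dots-m_ks_k},
\end{equation}
so the upper bound in (1) is Proposition \ref{BoundProp}.

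The coefficient of $q^{-N(s_1+\dots+s_j)}$ in \eqref{expand} is $q^{jN/2}\langle\omega^j\rangle_g$. By Cauchy's inequality and Lemma \ref{RootLem}, the maximum in (1) is
$$\gg q^{N(j(\frac12-\sigma)-\|j\|/6)}$$
for even $g$, for every $\sigma$, and for every $j\le k$ with $j\not\equiv3\bmod6$. The maximum defining $\Phi_k(\sigma)$ is attained at such a $j$. Indeed, an index $j\equiv3\bmod6$ is beaten by $j+1$ if $j<k$, and by $j-1$ if $j=k$ and $\sigma\ge\frac38$. This proves (1).

For (2), note that $\Phi_k(\sigma_k)=0$. By Proposition \ref{BoundProp} at $\sigma_k$, the terms of \eqref{expand} with $|m|>n/10$ contribute $O(q^{\epsilon n-(\sigma-\sigma_k)n/10})$. For the other terms we use the estimate
$$\langle\chi(f)\rangle_g=\mathbf 1_{f\text{ is a cube}}\prod_{P\mid f}\frac{|P|}{|P|+1}+O_\epsilon\big(q^{-n/2}|f|^\epsilon\big)$$
from \cite[Section 3]{DM}, with $f=f_1\cdots f_k$. Its error terms contribute $O(q^{-n/4})$ in total. The sum over the tuples whose product is a cube converges absolutely for $\Re s_i>\frac13$. We may therefore extend it to all degrees with an error $O(q^{-cn})$, and the complete sum is the stated Euler product. \qed

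\end{document}
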